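# Heavy skyrmions in quantum Hall ferromagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the inertia of a $\nu=1$ skyrmion driven by a gradient of the Zeeman energy $g$. For the many-body Coulomb Hamiltonian in the lowest Landau level, we prove that a bound skyrmion with $S$ reversed spins is heavier than $S$ free magnons. For the nonlinear $\sigma$ model, we prove that the mass diverges as $[g\ln(1/g)]^{-4/3}$ when $g\to0$, and we find the constant. The known Chern-Simons mass vanishes in the same limit. We also obtain the limiting dipole spectrum, which is a continuum starting at the Zeeman energy with no cyclotron mode below it.

## I. INTRODUCTION

At small Zeeman energy $g$, the charged excitations of the $\nu=1$ quantum Hall ferromagnet are skyrmions [1], and near $\nu=1$ they are expected to crystallize [2]. Abolfath, Mullen and Stoof [3] derived a skyrmion mass $M_0\propto m^*\int\rho^2$ from the Maxwell term of Chern-Simons theory. Here $m^*$ is the band mass and $\rho$ is the charge density of a rigid texture. This mass tends to zero with $g$, and it gives the crystal an optical phonon at the corresponding cyclotron frequency. They left open whether a microscopic theory yields any mass or gapped mode. Iordanskii [4], also for a rigid texture, found a size-independent mass set by the exchange energy. Internal excitations have been studied numerically in Hartree-Fock theory [5].

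Work on other ferromagnets has clarified what a mass can mean. The centre of topological charge has no inertia, classically [6,7] or quantum mechanically [8]. The centre of magnetization has inertia because a moving texture deforms [9,10], and a Zeeman gradient reveals it [11,12]. This deformation mass has been calculated for large bubbles [10,12], extracted from simulations [11], and inferred from the frequency of an internal mode [13]. We know of no controlled result for it in the quantum Hall problem.

In this paper we bound the deformation mass $M$ microscopically and find its asymptotic value in the continuum theory. We set $\hbar=\ell_0=e^2/\epsilon\ell_0=1$, where $\ell_0$ is the magnetic length. Long-wavelength magnons have energy $g+Dk^2$, with $D=4\pi\rho_s=\sqrt{\pi/32}$ [14], and mass $m_{\rm mag}=1/(2D)$. We first show that every bound many-body skyrmion of unit charge with $S\ge1$ reversed spins satisfies

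$$S\,m_{\rm mag}<M<\infty .\tag{1}$$

We then show that in the $\sigma$ model, as $g\to0$,

$$M=(1+o(1))\,12D\Big(\frac{8}{3\pi}\Big)^{4/3}(gL)^{-4/3},\qquad L=\ln\frac1g .\tag{2}$$

The prefactor is about $3.02$. At a frequency $\omega=g\varpi$ with $|\varpi|<1$, the mass is replaced by a response function $\mu(\omega)$, for which

$$\frac{\mu(g\varpi)}{M}\to3\int_1^\infty\frac{dy}{y^4}\left[\frac1{y-\varpi}+\frac{(y-1)^2}{y+\varpi}\right].\tag{3}$$

Finally, there is no dipole mode with $0<|\omega|<(1-o(1))g$.

## II. SKYRMION MASS

Consider a skyrmion of charge $n>0$; the other sign follows by particle-hole symmetry. Let $\mathbf X$ be its centre of charge and $\mathbf Y$ the centre of its spin deviation. A Zeeman gradient adds $-\mathbf F\cdot\mathbf Y$ to the energy. If $\mathbf F$ rotates at frequency $\omega$, the linear displacement along $\mathbf F$ has the form

$$\frac YF=\frac1{n\omega}+\mu(\omega).\tag{4}$$

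The first term is the drift of $\mathbf X$, and its sign fixes the positive sense of rotation. A point particle of mass $M$ would give $1/(n\omega-M\omega^2)=1/(n\omega)+M/n^2+O(\omega)$. We therefore define

$$M=n^2\mu(0).$$

Equivalently, the deformation energy at drift speed $v=F/n$ is $Mv^2/2$, as in Döring's definition [9].

### A. Microscopic theory

Start from the filled spin-up level, and add $N_e=S\ge1$ spin-down electrons and $N_h=S+n$ holes. Put $N=N_e+N_h$. The guiding centres obey $[R_{j1},R_{j2}]=i$ for holes and $-i$ for electrons. Up to a term proportional to $n$, the projected Hamiltonian is

$$H=\frac12\int\frac{d^2q}{(2\pi)^2}\,V_q\,(\rho^h_{\mathbf q}-\rho^e_{\mathbf q})^\dagger(\rho^h_{\mathbf q}-\rho^e_{\mathbf q})+gS,\qquad V_q=\frac{2\pi}{q}e^{-q^2/2}.\tag{5}$$

Here $\rho^{h,e}_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf R_j}$ is summed over one species. The two centres are

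$$\mathbf X=\frac1n\Big(\sum_h\mathbf R_j-\sum_e\mathbf R_j\Big),\qquad \mathbf Y=\frac1N\Big(\sum_h\mathbf R_j+\sum_e\mathbf R_j\Big).$$

With $\boldsymbol\xi=\mathbf Y-\mathbf X$ one finds

$$[X_1,X_2]=\frac in,\qquad[X_i,H]=[X_i,\xi_j]=0,\qquad[\xi_1,\xi_2]=-\frac{4iN_eN_h}{nN^2}.\tag{6}$$

The Hilbert space thus factorizes into a space for $\mathbf X$ and an internal space on which $H$ and $\boldsymbol\xi$ act. The motion of $\mathbf X$ gives exactly the first term of Eq. (4), and $\mu$ is the polarizability of $\boldsymbol\xi$.

We call the skyrmion *bound* if the bottom $E$ of the internal spectrum, at the given $N_e$ and $N_h$, is an isolated eigenvalue of finite multiplicity. Such states are found numerically for small $S$ [15]. Let $P$ project on this eigenspace, let $P'=1-P$, and let $\langle\cdot\rangle$ be the normalized trace over the eigenspace. We use the standard moments [16]

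$$W_p=\sum_{i=1,2}\langle\xi_iP'(H-E)^pP'\xi_i\rangle,\qquad\mu(0)=W_{-1}.$$

These are finite. Indeed, conjugating $H$ with $e^{iy\xi_i}$ only multiplies the electron-hole term of Eq. (5) by $e^{\pm2iyq_j/N}$, where $j\ne i$. The result is smooth in $y$ in operator norm, and so is its Riesz projector. Hence $P$ preserves the domain of $\xi_i^2$. That domain is dense and $P$ has finite rank, so it contains the range of $P$.

The finite matrices $P\xi_iP$ have a traceless commutator. The last commutator in Eq. (6) therefore comes entirely from excited states, and Schwarz's inequality gives

$$W_0\ge\frac{4N_eN_h}{nN^2}.$$

Differentiating the conjugated Hamiltonian twice gives

$$W_1=\frac12\sum_i\langle[\xi_i,[H,\xi_i]]\rangle=\frac2{N^2}\int\frac{d^2q}{(2\pi)^2}\,q^2V_q\langle\rho^{h\dagger}_{\mathbf q}\rho^e_{\mathbf q}\rangle\le\frac{2\sqrt{C_eC_h}}{N^2},\tag{7}$$

where $C_e$ and $C_h$ are the same integral with both densities taken from one species.

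In $C_e$, each electron contributes $\int_0^\infty q^2e^{-q^2/2}dq=4D$. An ordered pair with relative angular momentum $l$ contributes

$$\int_0^\infty q^2e^{-q^2}L_l(q^2)\,dq=\frac{\sqrt\pi}{4}\,\frac{(-\frac12)_l}{l!},$$

where $L_l$ is a Laguerre polynomial and $(\cdot)_l$ is the rising factorial. This is negative for $l\ge1$, and Fermi statistics allows only odd $l$. Thus $C_e\le4DN_e$, and likewise $C_h\le4DN_h$.

The inequality $W_0^2\le W_1W_{-1}$ now yields

$$M\ge\frac{4(N_eN_h)^{3/2}}{N^2}\,m_{\rm mag}.\tag{8}$$

For $n=1$ this implies Eq. (1), since $16S(S+1)^3>(2S+1)^4$. The bound holds at every $g$ and does not involve $m^*$. For an ideal GaAs layer at 10 T, $m_{\rm mag}\approx2m^*$, so three reversed spins already give a mass above $6m^*$.

### B. Continuum theory

From here on $n=1$ and $g$ is small. We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $g$. The energy of a unit vector field $\mathbf m$ is [1]

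$$E=\frac D{8\pi}\int|\nabla\mathbf m|^2+gS+E_C,\qquad E_C=\frac12\int\rho\,\Phi,\tag{9}$$

where $S=\int(1-m_3)/4\pi$, $\rho=\mathbf m\cdot(\partial_1\mathbf m\times\partial_2\mathbf m)/4\pi$ and $\Phi=V*\rho$. We use the interaction of Eq. (5). In real space it is $V(r)=\sqrt{\pi/2}\,e^{-r^2/4}I_0(r^2/4)$, which is smooth, positive, decreasing and asymptotic to $1/r$.

The skyrmion is a minimizer among hedgehogs,

$$\mathbf m=(\sin\theta\cos\varphi,\,-\sin\theta\sin\varphi,\,\cos\theta),\qquad\theta(0)=\pi,\quad\theta(\infty)=0 .$$

Folding $\theta$ into $[0,\pi]$ does not change $E$. The size of the skyrmion and its Bessel tail are known [1,17], and there are rigorous analogues for chiral magnets [18]. We need pointwise error bounds, so we derive the profile here.

Set $\kappa^2=g/D$, $x=\kappa r$ and $\tau=\ln r$. Then

$$E-D=\frac D4\int(\theta_\tau+\sin\theta)^2d\tau+gS+E_C,\tag{10}$$

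and all three terms are nonnegative.

Try $\tan(\theta/2)=(\lambda_0/r)(1-x)_+$ with $\lambda_0=g^{-1/3}$. For $x<1$ it has $|\theta_\tau+\sin\theta|=2\kappa\lambda_0\cos^2(\theta/2)$. It also has $S\lesssim\lambda_0^2L$ and $0\le\rho\lesssim\lambda_0^{-2}$, so that $E_C\lesssim1/\lambda_0$. Hence $E-D\lesssim g^{1/3}L$, and we need only consider profiles with

$$E-D\le\eta^2,\qquad\eta=g^{1/8}.$$

For such a profile, and any radius $r_0$ at which $\theta=\pi/2$,

$$|\Phi|\lesssim\eta,\qquad|\nabla\Phi|\lesssim1,\qquad\kappa r_0\lesssim\eta,\qquad r_0\gtrsim\eta^{-2}.\tag{11}$$

The first bound follows from $\Phi^2\le2V(0)E_C$, and the second from $\int|\rho|\le1+\eta^2/D$. For the third, $\int\theta_\tau^2d\tau\lesssim1$ keeps $\theta\ge\pi/4$ on a $\tau$ interval of fixed length around $\ln r_0$, so $S\gtrsim r_0^2$. For the fourth, the charge inside $r_0$ is $1/2$ and the negative part of $\rho$ has weight $O(\eta^2)$. Therefore $E_C\ge V(2r_0)/8-O(\eta^2)$.

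A minimizer exists. At fixed $g$, a minimizing sequence has a subsequence that converges locally uniformly, and Eq. (11) preserves the boundary values. The transform $\hat\rho(q)=1-q\int\sin^2(\theta/2)J_1(qr)\,dr$ converges pointwise, so Fatou's lemma applies to $E_C=\frac12\int e^{-q^2/2}\hat\rho^{\,2}dq$. The other terms are lower semicontinuous as usual.

By symmetry and elliptic regularity, the minimizer is a smooth static solution. With $\phi=\Phi/D$ it obeys

$$\theta_{\tau\tau}=\sin\theta\,(\cos\theta+x^2+\phi_\tau).\tag{12}$$

Uniqueness for this equation gives $0<\theta<\pi$.

The equator is crossed only once. Within unit distance of a crossing in $\tau$, the function $\theta_\tau+(1-\phi)\sin\theta$ is $O(\eta)$ in $L^2$ by Eq. (10). Its derivative is bounded in $L^2$ by Eq. (12), because $\phi_\tau$ cancels. The function is therefore uniformly small, so every crossing has $\theta_\tau=-1+o(1)<0$. Call the crossing radius $\lambda$, and from now on let $\tau=\ln(r/\lambda)$.

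We compare $z=-\theta_\tau/\sin\theta$ with $z_0=1+xK_0(x)/K_1(x)$. The latter satisfies $1\le z_0\le1+x$ and $\partial_\tau z_0=z_0^2-1-x^2$. For $\Delta=z+\phi-z_0$, Eq. (12) becomes

$$\Delta_\tau=A(\Delta-\phi)-B,\qquad A=(z+z_0)\cos\theta,\qquad B=(1-\cos\theta)(z_0^2-1).\tag{13}$$

Here $\int B\,d\tau\lesssim\eta$. To see this, use $0\le B\le(1-\cos\theta)(x^2+2x)$. The $x^2$ term integrates to $2gS/D$. The $2x$ term gives $O(\kappa\lambda)$ on $\tau<0$. On $\tau>0$ it gives $O(\eta)$, by Schwarz's inequality and $1-\cos\theta\le\sin^2\theta$.

Since $|\phi_\tau|\lesssim r$, Eq. (12) makes $\theta$ convex near $\tau=+\infty$ and concave near $\tau=-\infty$. Hence $z>0$ near both ends. On the largest interval $(\tau_1,\infty)\subset(0,\infty)$ where $z>0$, we have $A>0$ and

$$\Delta(\tau)=\int_\tau^\infty(A\phi+B)\,e^{-\int_\tau^{\tau'}A}\,d\tau' .$$

There is no boundary term, because $|\Delta|\le3A$ at large $\tau'$ and $Ae^{-\int A}$ is integrable. It follows that $|\Delta|\le\sup|\phi|+\int B\lesssim\eta$. This keeps $z\ge1/2$, so $\tau_1=0$. On $\tau<0$, where $A<0$, the same argument runs from $-\infty$.

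Since $\partial_\tau\ln\tan(\theta/2)=-z$ and $\partial_\tau\ln K_1(x)=-z_0$, we conclude that for all $\tau$

$$|z-z_0|\lesssim\eta,\qquad\tan\frac\theta2=e^{-\tau}h(x)\,e^{O(\eta+\eta|\tau|)},\qquad h(x)=xK_1(x).\tag{14}$$

Note that $h=1+O(x)$, that $h$ decays exponentially, and that $\eta\ln(1/\kappa\lambda)\lesssim\eta L\to0$.

With $c=\tanh\tau$, one consequence is

$$|\cos\theta-c|+|\theta_\tau^2-(1-c^2)|+x^2(1-\cos\theta)\lesssim g^{1/40}e^{-|\tau|}.\tag{15}$$

For $|\tau|\le L/20$, both $x$ and the relative errors in Eq. (14) are $O(g^{3/40})$, which suffices. For larger $|\tau|$, each of $1-|\cos\theta|$, $1-|c|$, $\theta_\tau^2$ and $x^2(1-\cos\theta)$ is $O(e^{-3|\tau|/2})$.

Equation (14) also gives $S=(1+o(1))\lambda^2\ln(1/\kappa\lambda)$. By dominated convergence, $\lambda^2\rho(\lambda r)\to1/[\pi(1+r^2)^2]$ in $L^1\cap L^2$. The Fourier transform of the limit is $kK_1(k)$, and $\int_0^\infty k^2K_1^2\,dk=3\pi^2/32$. Stationarity under dilations now gives

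$$2gS=\frac12\int_0^\infty(1-q^2)e^{-q^2/2}\hat\rho^{\,2}dq=(1+o(1))\frac{3\pi^2}{64\lambda}.$$

Taking logarithms shows that $\ln(1/\kappa\lambda)=L/6+O(\ln L)$. We recover the size law of Ref. [1],

$$\lambda^3=(1+o(1))\frac{9\pi^2}{64\,gL},\qquad S=(1+o(1))\frac{\lambda^2L}6 .\tag{16}$$

## III. COLLECTIVE MODES

We linearize the Landau-Lifshitz equation, with spin density $1/4\pi$, about the skyrmion. A uniform gradient couples only to the first angular harmonics. By reflection symmetry, the steady disturbance in the frame rotating with $\mathbf F$ is

$$\boldsymbol\delta=a(r)\cos\varphi\,\mathbf e_1+b(r)\sin\varphi\,\mathbf e_2,\qquad a=u+w,\quad b=u-w,$$

where $\mathbf e_1=\partial_\theta\mathbf m$, $\mathbf e_2=\mathbf m\times\mathbf e_1$ and $\boldsymbol\delta\in H^1(\mathbb R^2)$. Far from the core, $u$ is an $s$-wave magnon and $w$ is a $d$-wave magnon.

The quadratic Berry term is $\int\mathbf m\cdot(\boldsymbol\delta\times\partial_t\boldsymbol\delta)/8\pi$, up to orientation. The disturbance is therefore a stationary point of

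$$\frac D{8\pi}G(\boldsymbol\delta)-F\,\mathcal Y(\boldsymbol\delta),\qquad G=Q-\varpi\kappa^2\Omega,\tag{17}$$

where $Q$ is the second variation of $4\pi E/D$, and

$$\Omega=2\pi\int ab\,r\,dr,\qquad\mathcal Y=\frac1{4S}\int a\sin\theta\;r^2dr .$$

Here $\mathcal Y$ is the first variation of $Y_1=\int r\cos\varphi\,(1-m_3)/4\pi S$. Explicitly,

$$Q=\pi\int\Big[a_\tau^2+b_\tau^2+2a^2\cos^2\theta+(1+\cos^2\theta-\theta_\tau^2)b^2-4ab\cos\theta+x^2\cos\theta\,(a^2+b^2)\Big]d\tau+Q_C .\tag{18}$$

The displayed integral equals $\int(|\nabla\boldsymbol\delta|^2-|\nabla\mathbf m|^2|\boldsymbol\delta|^2+\kappa^2m_3|\boldsymbol\delta|^2)$. The Coulomb part is $Q_C=(4\pi/D)\int(\rho_1\,V*\rho_1+\Phi\rho_2)$, where $\rho_1$ and $\rho_2$ are the first and second variations of $\rho$.

### A. Phonons

The translation $\mathbf T=-\partial_1\mathbf m$ is the mode from which the phonons of a crystal are built. It has $a=-\partial_r\theta$ and $b=-\sin\theta/r$, and it satisfies

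$$Q(\mathbf T,\cdot)=0,\qquad\Omega(\mathbf T)=-4\pi,\qquad\mathcal Y(\mathbf T)=1 .$$

The first variation of $X_1=\int r\cos\varphi\,\rho$ is

$$\mathcal X(\boldsymbol\delta)=-\frac{\Omega(\mathbf T,\boldsymbol\delta)}{4\pi}=\frac14\int(a-zb)\,r\sin\theta\,d\tau .\tag{19}$$

Write $\boldsymbol\delta=X\mathbf T+\boldsymbol\delta_\perp$ with $\mathcal X(\boldsymbol\delta_\perp)=0$. The two parts decouple in Eq. (17), and the first contributes $\omega X^2/2-FX$. This reproduces Eq. (4), with

$$\mu(\omega)=\frac{4\pi}D\,\sup_{\mathcal X(\boldsymbol\delta)=0}\big[2\mathcal Y(\boldsymbol\delta)-G(\boldsymbol\delta)\big],\tag{20}$$

provided that $G$ is positive on the subspace $\mathcal X=0$. We prove this below.

The Maxwell term of Ref. [3] can be included at this stage. It adds to Eq. (17) a bounded quadratic form times $\omega^2$, whose value on $X\mathbf T$ is $-M_0\omega^2X^2/2$. Since $X=O(1/\omega)$, its other matrix elements change $Y/F$ only by $O(\omega)$. The total mass is thus $M+M_0$. By Sec. II B, $\int\rho^2=(1+o(1))/(3\pi\lambda^2)$, so $M_0\propto m^*(gL)^{2/3}$.

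### B. Magnons

We compare $Q$ with the form obtained from the integral in Eq. (18) by the replacements $\cos\theta\to c$, $\theta_\tau^2\to1-c^2$ and $x^2\cos\theta\to x^2$. An integration by parts puts it in the factorized form familiar from the isotropic ferromagnet [19]:

$$Q_0=2\pi\int\Big\{[u_\tau-(1-c)u]^2+[w_\tau+(1+c)w]^2+x^2(u^2+w^2)\Big\}d\tau .\tag{21}$$

The translation has $w\ne0$ at $\tau=0$. Every field with $\mathcal X=0$ can therefore be written uniquely as $\boldsymbol\delta-\mathcal X(\boldsymbol\delta)\mathbf T$, where $\boldsymbol\delta$ has $w=0$ at $\tau=0$. For such $\boldsymbol\delta$,

$$u^2+w^2\lesssim(L+|\tau|)\,Q_0 .\tag{22}$$

To prove this, regard each square bracket in Eq. (21) as a given $L^2$ function and solve for $u$ or $w$.

For $u$, start at a point with $1\le x\le e$ where $u^2\lesssim Q_0$. Such a point exists by the last term of Eq. (21), and it has $0<\tau\lesssim L$. The homogeneous solution is $1+c$. For $w$, start at $\tau=0$; the homogeneous solution is $1-c$. In both cases the homogeneous solution grows by at most a factor of 2 along the path of integration. Schwarz's inequality then gives Eq. (22).

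By Eqs. (15) and (22),

$$|Q-Q_C-Q_0|\lesssim g^{1/40}L\,Q_0,\qquad\int\big(|\nabla\boldsymbol\delta|^2+|\nabla\mathbf m|^2|\boldsymbol\delta|^2\big)\lesssim L\,Q_0 .$$

For the Coulomb part, we have the pointwise bounds $|\rho_1|\lesssim|\nabla\mathbf m||\nabla\boldsymbol\delta|$ and $|\rho_2|\lesssim|\nabla\boldsymbol\delta|^2+|\nabla\mathbf m|^2|\boldsymbol\delta|^2$. The Hardy-Littlewood-Sobolev and Hölder inequalities give

$$\int\rho_1\,V*\rho_1\lesssim\|\rho_1\|_{4/3}^2\lesssim\|\nabla\mathbf m\|_4^2\,\|\nabla\boldsymbol\delta\|_2^2 .$$

Equation (14) gives $\|\nabla\mathbf m\|_4^2\lesssim1/\lambda$. Together with $|\Phi|\lesssim\eta$, this shows that $|Q_C|\lesssim(\eta+1/\lambda)L\,Q_0$. Hence $Q=(1+o(1))Q_0$, uniformly in $\boldsymbol\delta$.

Next we estimate the subtracted translation. Equation (14) gives $(1+z)r\sin\theta\lesssim\lambda\min(e^\tau,e^{-x/2})$. Equations (19) and (22) then give

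$$|\mathcal X(\boldsymbol\delta)|\lesssim\lambda L^{3/2}Q_0^{1/2}.$$

The subtraction leaves $Q$ unchanged and adds $4\pi\mathcal X^2$ to $\Omega$. Since $\kappa^2\lambda^2L^3\to0$, we obtain, for fixed $|\varpi|<1$,

$$G(\boldsymbol\delta-\mathcal X\mathbf T)=(1+o(1))\,2\pi\int\Big[(B_0u)^2+(1-\varpi)u^2+(B_2w)^2+(1+\varpi)w^2\Big]x\,dx,\tag{23}$$

where $B_0=\partial_x-(1-c)/x$ and $B_2=\partial_x+(1+c)/x$.

The right side is at least $(1-|\varpi|-o(1))Q_0$, which proves the positivity required in Eq. (20). It also excludes dipole modes with $0<|\omega|<(1-o(1))g$. Such a mode would satisfy $G(\boldsymbol\delta,\cdot)=0$, and pairing it with $\mathbf T$ would give $\mathcal X=0$.

It remains to treat the source. By Eq. (14) and dominated convergence, $r\sin\theta/2\lambda\to h(x)$ in $L^2(x\,dx)$. Set $\beta=\lambda/(2S\kappa^2)$. Since $S\kappa^2\lesssim\eta^2$, we have $\lambda L^{3/2}=o(\beta)$, and so

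$$\mathcal Y(\boldsymbol\delta-\mathcal X\mathbf T)=\beta\int(u+w)\,h\,x\,dx+o(\beta)\,Q_0^{1/2}.$$

The supremum in Eq. (20) is a squared dual norm, so the small errors remain small in it. Thus

$$\mu=\frac{2\beta^2}D\big[\mathcal I_0+\mathcal I_2+o(1)\big],\qquad\mathcal I_l=\sup_f\int\big[2hf-(B_lf)^2-\gamma_lf^2\big]x\,dx .\tag{24}$$

Here $\gamma_0=1-\varpi$ and $\gamma_2=1+\varpi$, and for $l=2$ the function $f$ vanishes at $x=\kappa\lambda$.

On compact subsets of $x>0$ we have $c\to1$, so $B_l\to\partial_x+l/x$. Let $\hat h_l$ be the Hankel transform of $h$ of order $l$. We claim that

$$\mathcal I_l\to\int_0^\infty\frac{\hat h_l(k)^2}{k^2+\gamma_l}\,k\,dk .\tag{25}$$

For the lower bound, take a smooth $f$ with compact support in $x>0$. It is admissible for small $g$, and $\int(B_lf)^2x\,dx\to\int k^2\hat f^{\,2}k\,dk$. Such functions are dense in every angular sector of $H^1(\mathbb R^2)$, so optimizing over $f$ gives the right side of Eq. (25).

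For the upper bound, take a smooth $\chi$ with compact support in $x>0$ and use $(B_lf)^2\ge2\chi B_lf-\chi^2$. Maximizing over $f$ gives

$$\mathcal I_l\le\int\Big[\chi^2+\frac{(h-B_l^\dagger\chi)^2}{\gamma_l}\Big]x\,dx .$$

In the limit, $B_l^\dagger$ is $-(\partial_x\pm1/x)$. It maps the order-one transform $\hat\chi$ to the order-$l$ transform $\mp k\hat\chi$. Minimizing over $\chi$, with the same density property, gives the right side of Eq. (25) again. This proves the claim.

The transforms are $\hat h_0=2/(1+k^2)^2$ and $\hat h_2=2k^2/(1+k^2)^2$. Substituting $y=1+k^2$, we find

$$\mu(g\varpi)=(1+o(1))\,\frac{D\lambda^2}{g^2S^2}\int_1^\infty\frac{dy}{y^4}\left[\frac1{y-\varpi}+\frac{(y-1)^2}{y+\varpi}\right].\tag{26}$$

At $\varpi=0$ the integral is $\frac14+\frac1{12}=\frac13$. This proves Eq. (3), and inserting Eq. (16) proves Eq. (2).

Equation (26) also determines the spectrum above threshold. Use $Q$ as the inner product on the subspace $\mathcal X=0$. Then $\kappa^2\Omega$ is represented by a self-adjoint operator of norm at most $1+o(1)$, and

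$$\frac{\mu(g\varpi)}M=\int\frac{d\sigma_g(\alpha)}{1-\varpi\alpha},$$

where $\sigma_g$ is a probability measure and $g/\alpha$ is the mode frequency. The supports are uniformly bounded. Convergence for $|\varpi|<1$ therefore implies weak convergence of $\sigma_g$, and it is uniform on compact subsets.

The limiting fraction of the mass carried by frequencies $\omega=\pm gy$, with $y>1$, is

$$d\sigma_+=\frac{3\,dy}{y^5},\qquad d\sigma_-=\frac{3(y-1)^2\,dy}{y^5}.\tag{27}$$

The $s$-wave continuum starts with a step at the Zeeman energy and supplies three quarters of the mass. The counter-rotating $d$-wave continuum supplies the rest. No discrete mode keeps a finite share.

A point particle of mass $M$ would resonate at $\omega=1/M$. By Eq. (2), $gM\to\infty$, so this frequency lies deep inside the gap, where there is no mode. Instead, the response (4) passes through zero at $\omega=-(1+o(1))/M$.

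## IV. CONCLUSION

We have answered the question raised in Ref. [3] for an isolated skyrmion. In the lowest Landau level its centre of charge has no inertia, while its centre of spin has a mass larger than $S\,m_{\rm mag}$. In the continuum theory this mass comes from the tail of the texture, at distances of order $\sqrt{D/g}$. It exceeds the Chern-Simons mass by a factor proportional to $(gL)^{-2}$, so the total mass diverges as $g\to0$.

In the elastic theory of Ref. [3], the optical phonon at zero wave vector is the cyclotron mode of a single skyrmion. The deformation mass produces no such mode, and it should not be inserted into that dispersion relation. The gapped response that accompanies it is the continuum (27). This is compatible with massless charge dynamics in the crystal, since $\mathbf X$ decouples in Eq. (6) for any number of skyrmions.

The results have definite limits. Equation (1) is exact for the many-body Hamiltonian, but we have not proved that every $S$ is bound. Equations (2), (3) and (27) are proved for the hedgehog minimizer of the $\sigma$ model, with only logarithmic accuracy in the size law (16), so Eq. (1) is the more useful statement at typical Zeeman energies. We have not treated overlapping skyrmions at finite density, or modes involving higher Landau levels.
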